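# Stable toroidal tumors and unbounded growth in a free boundary model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the standard three-dimensional quasi-stationary free boundary model of tumor growth with surface tension. Chen and Xing showed that the first branch of stationary solutions bifurcating from the ball is linearly unstable. We prove that stable non-spherical tumors nevertheless exist: they are solid tori. They are nonlinearly asymptotically stable under perturbations with no symmetry, at parameter values where the ball is unstable. This holds for every proliferation threshold under the Dirichlet condition, and for every Robin coefficient if the threshold is small. As the aggressiveness $\mu$ increases to an explicit value $\mu_c$, the tori become arbitrarily large. Beyond $\mu_c$ we construct global solutions whose volume grows like $\sqrt t$.

## 1. Introduction

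Let $\mu,\gamma>0$, $0<\tilde\sigma<1$ and $0<\beta\le\infty$. The tumor $\Omega(t)\subset\mathbb R^3$ evolves by

$$
\begin{aligned}
&\Delta\sigma=\sigma,\qquad -\Delta p=\mu(\sigma-\tilde\sigma)&&\text{in }\Omega(t),\\
&\sigma+\beta^{-1}\partial_n\sigma=1,\qquad p=\tfrac{\gamma}{2}H,\qquad V=-\partial_np&&\text{on }\partial\Omega(t).
\end{aligned}\tag{1.1}
$$

Here $H$ is the sum of the principal curvatures and $V$ is the normal velocity. The Dirichlet case $\beta=\infty$ goes back to [2, 11], and the Robin case to [10].

### Previous results

There is a unique stationary ball [10, 11], and every ball evolving by (1.1) converges to it. It loses stability to non-radial perturbations at an explicit value $\mu=\mu_2$; see [4, 8, 13]. Non-spherical stationary solutions bifurcate from it [7, 13], and such branches have been followed numerically [12].

Friedman and Hu [9] proved that the first bifurcation is transcritical when $\beta=\infty$. For the model with a time derivative in the nutrient equation, they stated that one half of the branch is linearly stable. For (1.1), Chen and Xing [3] showed that both halves are linearly unstable once non-axisymmetric perturbations are allowed.

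Two questions remain. Does (1.1) have any stable stationary state other than the ball? Can a non-spherical tumor escape the size limit that the nutrient supply imposes on balls? To my knowledge, neither has been answered for tumors with connected boundary, and the only such stationary tumors constructed rigorously come from bifurcation at the ball. The unbounded radial solutions in [10] rely on a time derivative in the nutrient equation.

### New results

Let $R$ be the unique positive root of $RI_0(R)/I_1(R)+R/\beta=2/\tilde\sigma$. It is the radius of the stationary infinite cylinder. Set

$$
\lambda=R^2,\qquad \tau=\frac1{\beta R},\qquad n_1=\frac{RI_1'(R)}{I_1(R)},\qquad \nu=\frac{\lambda+1-n_1^2}{2\lambda},
$$

$$
g_c=\frac14-\frac{(1+\tau)\nu}{1+\tau n_1}>0,\qquad \mu_c=\frac{\gamma}{\tilde\sigma R^3g_c}.
$$

Fix $\alpha\in(0,1)$ and write $\mathfrak h^{l+\alpha}$ for the little Hölder spaces. We call a stationary domain *asymptotically stable* if every solution starting sufficiently close to it in $\mathfrak h^{4+\alpha}$ is global, stays close, and converges exponentially in that norm to its image under a rigid motion. No symmetry of the data is assumed.

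**Theorem A (stable tori).**

1. For all $\gamma,\tilde\sigma,\beta$ there is a family $\Omega_\varepsilon$, $0<\varepsilon\ll1$, of smooth stationary solid tori with
$$\mu=\mu_c\big(1-d\,\varepsilon^2/g_c+O(\varepsilon^4)\big).$$
The torus $\Omega_\varepsilon$ is obtained by rotating an $O(\varepsilon^2)$ perturbation of a disc of radius $R$ about an axis at distance $R/\varepsilon$. The number $d=d(\lambda,\tau)$ is computed in Section 5.
2. If $0<d<g_c/2$, then $\Omega_\varepsilon$ is asymptotically stable for all small $\varepsilon$.
3. We have $0<d<g_c/2$ and $\mu_c>\mu_2$ in each of the following cases:
   - (a) $\beta=\infty$ and $\tilde\sigma\in(0,1)$ is arbitrary;
   - (b) $\tilde\sigma\in(0,1)$ is arbitrary and $\beta\ge\beta_0(\tilde\sigma)$;
   - (c) $\beta>0$ is arbitrary and $\tilde\sigma\le\tilde\sigma_0(\beta)$.

In these cases, for every $\mu$ in an interval with right endpoint $\mu_c$, the ball is linearly unstable and a solid torus is asymptotically stable.

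**Theorem B (unbounded growth).** For all $\gamma,\tilde\sigma,\beta$ there is a set $\mathcal M\subset(\mu_c,\infty)$ without finite accumulation points such that the following hold.

1. For every $\mu\in(\mu_c,\infty)\setminus\mathcal M$, (1.1) has global classical solutions that are solid tori of revolution. Their cross-sections converge to the disc of radius $R$, and
$$|\Omega(t)|\sim 2\pi^2R^3\sqrt{\tilde\sigma g_c(\mu-\mu_c)\,t}\qquad(t\to\infty).$$
2. If $\mu_c<\mu<\min\mathcal M$, every sufficiently large initial torus of revolution evolves in this way, provided it is symmetric about its equatorial plane and its cross-section is sufficiently $\mathfrak h^{4+\alpha}$-close to that disc.
3. If $\mu=\mu_c$ and $d>0$, statement 2 holds with $|\Omega(t)|\sim2\pi^2R^3(2d\tilde\sigma\mu_ct)^{1/4}$.

### Method

At $\mu=\mu_c$, growth exactly cancels the resistance of the cylinder to long-wave bending, while all other modes are still damped. A ring of large radius $\rho$ then moves with speed $C_1(\mu-\mu_c)\rho^{-1}+C_2d\rho^{-3}+\cdots$, where $C_1,C_2>0$.

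The main difficulty is that the number of eigenvalues near zero tends to infinity with $\rho$. We show that they lie on two smooth curves. The zero modes coming from rigid motions then determine their signs by interpolation.

Thin tori have been constructed in other problems with surface tension, for example in [15]. The sign change at $\mu_c$ resembles that of the filament tension of scroll waves [1].

## 2. Scaling and Bessel functions

Measure length in units of $R$ and time in units of $2/(\mu\tilde\sigma)$. Put

$$
S=\frac{2\sigma}{\lambda\tilde\sigma},\qquad q=S+\frac{2p}{\mu\lambda\tilde\sigma},\qquad g=\frac{\gamma}{\mu\tilde\sigma R^3},\qquad b=\frac{1+n_1}{\lambda}.
$$

Then $g\mu=g_c\mu_c$, and (1.1) becomes

$$
\begin{aligned}
&\Delta S=\lambda S,\qquad \Delta q=2&&\text{in }\Omega,\\
&S+\tau\partial_nS=b+\tau,\qquad q-S=gH,\qquad V=\partial_n(S-q)&&\text{on }\partial\Omega .
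\end{aligned}\tag{2.1}
$$

For real $m\ge0$ define

$$
\phi_m(r;x)=\frac{I_m(r\sqrt x)}{I_m(\sqrt x)},\qquad n_m(x)=\partial_r\phi_m(1;x),\qquad u_m=n_m-m,\qquad \delta_m=u_m-u_{m+1}.
$$

Let $j_{m,i}$ be the positive zeros of $J_m$. We use the classical formulas [16]

$$
u_m(x)=\sum_i\frac{2x}{x+j_{m,i}^2},\qquad 2xn_m'=x+m^2-n_m^2,\qquad x=u_m(2m+2+u_{m+1}).\tag{2.2}
$$

Moreover $n_m(x)=\sqrt x-\frac12+O(x^{-1/2})$ as $x\to\infty$, and $n_m'(0)=1/(2m+2)$. The zeros increase with $m$, $j_{1,1}^2>14$, and $\sum_i j_{1,i}^{-4}=1/192$. The differential equation for $\phi_m$ gives

$$
\begin{aligned}
n_m(x)&=\min_{\phi(1)=1}\int_0^1\big(\phi_r^2+(m^2r^{-2}+x)\phi^2\big)r\,dr\qquad(x\ge0),\\
n_m(x)-n_m(\tilde x)&=(x-\tilde x)\int_0^1\phi_m(r;x)\phi_m(r;\tilde x)\,r\,dr .
\end{aligned}\tag{2.3}
$$

**Lemma 1.** For $m\ge1$ and $x>0$,
$$\frac{u_m}{u_m+m+2}\le\delta_m\le\frac{u_m}{u_m+m+\frac12},\qquad \delta_{m+1}<\delta_m .$$

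*Proof.* Regard $\delta=\delta_m$ as a function of $u=u_m$. By (2.2), $x=u(2m+2+u-\delta)$ and $2x\,du/dx=u(2-\delta)$. Hence

$$
(2-\delta)\,u\,\frac{d\delta}{du}=2u-\delta(2m+2+2u-\delta),\qquad \delta\sim\frac u{m+2}\quad(u\to0).\tag{2.4}
$$

For the trial function $\bar\delta=u/(u+l)$, the right side minus the left side is $\bar\delta\,[2(l-m-2)+4\bar\delta-\bar\delta^2]$. This is positive for $l>m+2$ and negative for $l=m+\frac12$. A first-contact argument gives the two bounds.

The recurrence in (2.2) also gives

$$
\delta_m(2m+2+u_{m+1})=u_{m+1}(2-\delta_{m+1}).\tag{2.5}
$$

So $\delta_m-\delta_{m+1}$ has the sign of $u_{m+1}-\delta_{m+1}(m+1+u_{m+1})$, which is positive by the upper bound. ∎

From now on an omitted argument $x$ equals $\lambda$. Write $u=u_1$, $y=u_2$, $\delta=\delta_1$. Then $\nu=n_1'(\lambda)\in(0,\frac14)$, $b=1/n_0$, $bu=1-2\nu$ and $b\,\partial_r\phi_0=\phi_1$. Set

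$$
G=\tfrac14-\nu,\qquad k=\frac u\lambda=\frac1{4+y},\qquad z=2-\delta_2,\qquad w=kz,\qquad Q=3+6w-2z .
$$

By (2.2) and (2.5), $\nu=k(2-\delta)/2$ and $\delta=yw=z-4w$. Therefore

$$
u=y(1+w),\qquad G=\tfrac14k(u+\delta)=\tfrac14ky(1+2w),\qquad 6G-\delta=\tfrac12kyQ .\tag{2.6}
$$

Since $0<k<\frac14$ and $Q=3-z(2-6k)$, Lemma 1 with $m=2$ gives

$$
\frac5{5+2y}\le z-1\le4k,\qquad k\le w\le k+4k^2<\tfrac12,\qquad Q\ge1-2k+24k^2>0 .\tag{2.7}
$$

In particular $\delta<6G$.

## 3. The cylinder at the bending threshold

The cylinder $r<1$ is stationary, with $S=b\phi_0$ and $q=r^2/2+\text{const}$. Let $s$ be the axial coordinate, and displace the boundary by $\psi=e^{i(m\theta+\sqrt x\,s)}$ with $m\ge0$. The boundary values of the variations of $S$ and $q$ are

$$
\dot S=-\frac{1+\tau n_1}{1+\tau n_m(\lambda+x)}\,\psi,\qquad \dot q=\dot S+g(m^2-1+x)\psi .
$$

The variation of $V$ is $u\psi+\partial_r(\dot S-\dot q)$. So the growth rate is

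$$
\Lambda_m(x)=u-W_m(x)-g(m^2-1+x)\,n_m(x),\tag{3.1}
$$

where

$$
W_m(x)=\frac{1+\tau n_1}{1+\tau n_m(\lambda+x)}\,D_m(x),
$$

$$
D_m(x)=n_m(\lambda+x)-n_m(x)=\sum_i\frac{2\lambda j_{m,i}^2}{(x+j_{m,i}^2)(x+\lambda+j_{m,i}^2)} .
$$

Both factors of $W_m$ are positive, nonincreasing and convex. Hence $W_m$ is decreasing and $W_m''>0$ on $[0,\infty)$. For $m=1$ this holds on $[-1,\infty)$, where $n_1(x)>0$. Also

$$
W_1(0)=u,\qquad -W_1'(0)=G+\frac{u\tau\nu}{1+\tau n_1}=g_c .\tag{3.2}
$$

**Proposition 2.** Let $g=g_c$. Then $\Lambda_m(x)<0$ for all integers $m\ge0$ and all $x\ge0$, except that $\Lambda_1(0)=0$. Moreover $\Lambda_1''(0)<-g_c/2$.

*Proof.* **The case $m=1$.** The function $xn_1(x)$ is convex by (2.2), so $\Lambda_1$ is strictly concave. By (3.2), $\Lambda_1(0)=\Lambda_1'(0)=0$. Finally $\Lambda_1''(0)=-W_1''(0)-g_c/2$.

**The case $m\ge2$.** By Lemma 1,
$$u-D_m(0)=\delta_1+\dots+\delta_{m-1}<6(m-1)G\le m(m^2-1)G.$$
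The series for $D_m$ shows that $-D_m'(0)\le-D_1'(0)=G$. By convexity, $u-D_m(x)<Gm(m^2-1+x)$.

The function $\phi_1/r$ is increasing, and $2r^3-r$ has integral zero on $(0,1)$ with one sign change. Hence $\int_0^1\phi_1^2r^{-1}dr\le2\int_0^1\phi_1^2r\,dr=2\nu$. Testing (2.3) with $\phi_1$ gives
$$0\le n_m(\lambda+x)-n_1\le2\nu(m^2-1+x).$$
Since $D_m(x)\le u$, (3.2) yields $D_m(x)-W_m(x)\le2(g_c-G)(m^2-1+x)$. Adding the two estimates and using $n_m(x)\ge m$, we get $\Lambda_m(x)<0$.

**The case $m=0$.** For $\phi=\phi_0(\cdot;x)$ and $\tilde\phi=\phi_1(\cdot;x-1)$,
$$\big(r(\tilde\phi_r\phi-\phi_r\tilde\phi)\big)_r=(r^{-2}-1)\,r\phi\tilde\phi>0\quad\text{on }(0,1).$$
Thus $\tilde\phi<\phi$ on $(0,1)$ and $n_0(x)<n_1(x-1)$. Applying this at $x$ and at $\lambda+x$, and using (2.3), we find
$$W_0(x)>W_1(x-1)\ge u-g_c(x-1).$$
Therefore $\Lambda_0(x)<g_c(x-1)(1-n_0(x))$. Define $x_1$ by $n_0(x_1)=1$. Then $x_1>2$ because $n_0(x)<x/2$, and the claim follows for $x\notin(1,x_1)$.

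For the remaining interval we show that $n_0(\lambda+x_1)>n_1(\lambda)$ for all $\lambda>0$. The two sides agree at $\lambda=0$. At any $\lambda\ge0$ where they agree, their square equals $1+\lambda(1-2\nu)$. Since $(1-2\nu)x_1>1$, at such a point
$$n_0'(\lambda+x_1)=\frac12-\frac{1+\lambda(1-2\nu)}{2(\lambda+x_1)}>\nu=n_1'(\lambda).$$
This proves the inequality. As $(n-1)/(1+\tau n)$ is increasing in $n$, it gives $W_0(x_1)>u$. Hence $\Lambda_0(x)\le u-W_0(x_1)<0$ on $[1,x_1]$. ∎

For general $g$, the number $\Lambda_0(0)<0$ does not depend on $g$, and $\Lambda_m(0)=m(m^2-1)(g_m-g)$ for $m\ge2$. Here $g_m=(u-W_m(0))/(m(m^2-1))$ satisfies $0<g_m<g_c$ and $g_m\to0$. We define
$$\mathcal M=\{g_c\mu_c/g_m:\ m\ge2\}.$$

## 4. Existence of stationary tori

### Standard parabolic facts

Write the moving boundary as a normal graph $\psi$ over a smooth closed surface or curve $\Gamma$. By Schauder theory, (2.1) becomes $\psi_t=\mathcal F(\psi)$, with $\mathcal F$ smooth from a neighborhood of $0$ in $\mathfrak h^{4+\alpha}$ to $\mathfrak h^{1+\alpha}$.

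Up to lower-order terms, $\mathcal F'(0)$ is $g\mathcal N\Delta_\Gamma$, where $\mathcal N$ is the Dirichlet-to-Neumann map. It generates an analytic semigroup [4, 6]. Since this holds for every $\alpha$, it has continuous maximal regularity [5]. We use two consequences; see [14, Example 2 and Theorem 3.1].

**(P1)** Data near an equilibrium have unique solutions on a common time interval. If $A$ is a spectral part of such a generator, with spectrum in $\operatorname{Re}\zeta<-\omega<0$, then
$$\|h(t)\|_{4+\alpha}\le C\Big(e^{-\omega t}\|h(0)\|_{4+\alpha}+\sup_{0\le t'\le t}e^{-\omega(t-t')}\|(h_t-Ah)(t')\|_{1+\alpha}\Big).$$

**(P2)** Suppose that the equilibria near $0$ form a manifold with tangent space $\ker\mathcal F'(0)$, that $0$ is a semisimple eigenvalue, and that the rest of the spectrum lies in $\operatorname{Re}\zeta<-\omega<0$. Then $0$ is stable, and nearby solutions are global and converge exponentially to equilibria.

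### Rings

Use coordinates $(X,Y)=r(\cos\theta,\sin\theta)$ in a meridian plane. Rotate the domain $\{r<1+f(\theta)\}$ about the axis $X=-\rho$, and put $\varepsilon=1/\rho$. Let $s$ be $\rho$ times the angle of rotation. Then

$$
\Delta=\Delta_{X,Y}+\frac{\varepsilon}{1+\varepsilon X}\,\partial_X+\frac{\partial_s^2}{(1+\varepsilon X)^2},\qquad H=H_1+H_2,\qquad H_2=\frac{\varepsilon n_X}{1+\varepsilon X},\tag{4.1}
$$

where $H_1$ is the curvature of the cross-section and $n_X$ is the $X$-component of the normal.

For $s$-independent functions this is a problem on the cross-section, regular at $\varepsilon=0$. Thus $\Phi(\varepsilon,g,f)=V/(n\cdot e_r)$ is smooth for small $f$ and small $\varepsilon$ of either sign. The evolution is

$$
f_t+\rho_t\,T(f)=\Phi(\varepsilon,g,f),\qquad T(f)=\frac{n_X}{n\cdot e_r}=\cos\theta+\frac{f_\theta\sin\theta}{1+f}.
$$

Let $[\,\cdot\,]$ denote the coefficient of $\cos\theta$. We take $f$ even with $[f]=0$, and set $v=[\Phi]/[T]$ and $\Psi=\Phi-vT$. The evolution becomes

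$$
\rho_t=v(\varepsilon,g,f),\qquad f_t=\Psi(\varepsilon,g,f).\tag{4.2}
$$

At $\varepsilon=0$, $f=0$ we have $D_fv=0$, and $A=D_f\Psi$ multiplies $\cos m\theta$ by $\Lambda_m(0)$ for $m\ne1$. The operator $A$ has compact resolvent, so it is invertible when $\mu\notin\mathcal M$.

For such $\mu$ the implicit function theorem gives a unique small solution $\bar f(\varepsilon,g)$ of $\Psi=0$. The same argument works in $\mathfrak h^{l+\alpha}$ for any fixed $l\ge4$. The corresponding ring has normal velocity

$$
V=\bar v\,n_X,\qquad \bar v(\varepsilon,g)=v(\varepsilon,g,\bar f).\tag{4.3}
$$

The symmetry $(\varepsilon,X)\mapsto(-\varepsilon,-X)$ shows that $\bar v$ is odd in $\varepsilon$.

For $f=0$, direct substitution gives, up to $O(\varepsilon^2)$,

$$
\begin{aligned}
S&=b\phi_0+\varepsilon\big[(\tfrac b2+S_1)\phi_1-\tfrac b2r\phi_0\big]\cos\theta,\\
q&=\tfrac12r^2+\text{const}+\varepsilon\big[(S_1+g+\tfrac18)r-\tfrac18r^3\big]\cos\theta .
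\end{aligned}
$$

On the boundary, $S=b+\varepsilon S_1\cos\theta$ and $\partial_nS=1+\varepsilon N_1\cos\theta$ to this order, with

$$
N_1-n_1S_1=-\nu,\qquad S_1=-\tau N_1 .\tag{4.4}
$$

Hence $V=\varepsilon(N_1-S_1+\frac14-g)\cos\theta=\varepsilon(g_c-g)\cos\theta$ to first order. It follows that

$$
\bar f=O(\varepsilon^2),\qquad \bar v=(g_c-g)\varepsilon+O(\varepsilon^3).\tag{4.5}
$$

Apply the implicit function theorem to $\bar v/\varepsilon$. It gives a smooth even function $g(\varepsilon)$ such that, for $g$ near $g_c$,

$$
\bar v(\varepsilon,g)=\varepsilon\,(g(\varepsilon)-g)(1+O(\varepsilon^2)),\qquad g(\varepsilon)=g_c+d\varepsilon^2+O(\varepsilon^4).\tag{4.6}
$$

This defines $d$. The ring $\Omega_\varepsilon$ with $g=g(\varepsilon)$ is stationary.

Its boundary is smooth. Indeed, if it is $C^{l+\alpha}$, then so is the pressure, which solves a Neumann problem. The curvature condition then makes the boundary $C^{l+2+\alpha}$. This proves Theorem A(1).

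## 5. Computation of $d$

We expand the stationary solution in $\varepsilon$. In (4.1), each factor $\varepsilon$ comes with $X$, $\partial_X$ or $n_X$. By induction, the terms of order $\varepsilon^l$ contain only modes $\cos m\theta$ with $m\le l$ and $m\equiv l \pmod 2$.

Write $\simeq$ for equality modulo $O(\varepsilon^4)$ and terms in $\varepsilon^3\cos3\theta$. Then $f\simeq\varepsilon^2f_2$ with $f_2=a_0+a\cos2\theta$. On the boundary,

$$
\begin{aligned}
S&\simeq b+\varepsilon S_1\cos\theta+\varepsilon^2(S_0+S_2\cos2\theta)+\varepsilon^3S_3\cos\theta,\\
\partial_nS=\partial_nq&\simeq1+\varepsilon N_1\cos\theta+\varepsilon^2(N_0+N_2\cos2\theta)+\varepsilon^3N_3\cos\theta,
\end{aligned}
$$

with $S_i=-\tau N_i$. Put $F=a_0+\frac a2$, $\bar S=S_0+\frac12S_2$ and $\bar N=N_0+\frac12N_2$. The curvatures are

$$
H_1\simeq1+\varepsilon^2(3a\cos2\theta-a_0),\qquad H_2\simeq\varepsilon\cos\theta-\varepsilon^2\cos^2\theta+\varepsilon^3(\tfrac34-a)\cos\theta .
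$$

A function $U\simeq U_0(r)+\varepsilon U_1(r)\cos\theta+\varepsilon^2U_2(r,\theta)+\varepsilon^3U_3(r)\cos\theta$ has boundary data

$$
\begin{aligned}
U&\simeq U_0+\varepsilon U_1\cos\theta+\varepsilon^2(U_2+f_2U_0')+\varepsilon^3(U_3+FU_1')\cos\theta,\\
\partial_nU&\simeq U_0'+\varepsilon U_1'\cos\theta+\varepsilon^2(U_2'+f_2U_0'')+\varepsilon^3(U_3'+FU_1''-aU_1)\cos\theta .
\end{aligned}
$$

In this section primes denote $\partial_r$, and boundary relations are evaluated at $r=1$.

### The equation for $q$

Additive constants are fixed by the mean of the condition $q-S=gH$ and play no role. Omitting them, $q_0=r^2/2$ and

$$
q_1=(\tfrac38+N_1)r-\tfrac18r^3,\qquad q_2=-(\tfrac3{32}+\tfrac14N_1)r^2+\tfrac3{64}r^4+(\tfrac5{96}r^4+cr^2)\cos2\theta .
$$

The boundary conditions in mode $2$ are $N_2=\frac5{24}+2c+a$ and $\frac5{96}+c+a=S_2+g_c(3a-\frac12)$. Together with the Neumann condition in mode $0$, they give

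$$
N_0=a_0-\tfrac12N_1,\qquad N_2=\tfrac5{48}-a+g_c(6a-1)+2S_2 .\tag{5.1}
$$

At third order, $\Delta_{X,Y}(q_3\cos\theta)$ is the $\cos\theta$ part of $-\partial_Xq_2+X\partial_X(q_1\cos\theta)-X^3$. Multiply by $X/\pi$ and integrate over the unit disc:
$$q_3'-q_3=-\tfrac1{24}+\tfrac38N_1+\tfrac14(a-N_2).$$
The boundary conditions are
$$q_3'-\tfrac34F-a(\tfrac14+N_1)=N_3,\qquad q_3+FN_1=S_3+d+g_c(\tfrac34-a).$$
Eliminating $q_3$ and $q_3'$, we get

$$
d=\tfrac1{24}+\tfrac34F+(a+F-\tfrac38)N_1+\tfrac14N_2+N_3-S_3+g_c(a-\tfrac34).\tag{5.2}
$$

### The equation for $S$

Put $Z=(1+\varepsilon X)^{1/2}S$. Then

$$
(\Delta_{X,Y}-\lambda)Z=-\frac{\varepsilon^2Z}{4(1+\varepsilon X)^2},\qquad \partial_nZ=(1+\varepsilon X)^{1/2}\big(\partial_nS+\tfrac12H_2S\big).
$$

We have $Z_0=b\phi_0$ and $Z_1=(\frac b2+S_1)\phi_1$. The boundary relations at orders two and three are

$$
\begin{aligned}
Z_2+f_2&=S_0+S_2\cos2\theta+(\tfrac12S_1-\tfrac b8)\cos^2\theta,\\
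Z_2'+n_1f_2&=N_0+N_2\cos2\theta+(\tfrac12N_1+\tfrac12S_1-\tfrac18-\tfrac b4)\cos^2\theta,\\
Z_3+FZ_1'&=S_3+\tfrac12\bar S-\tfrac3{32}S_1+b(\tfrac12F+\tfrac3{64}),\\
Z_3'+FZ_1''-aZ_1&=N_3+\tfrac12(\bar N+\bar S+F)-\tfrac3{32}N_1-\tfrac3{16}S_1+\tfrac3{64}+b(\tfrac9{64}-\tfrac a2).
\end{aligned}
$$

If $(\Delta_{X,Y}-\lambda)(U(r)\cos m\theta)=\eta(r)\cos m\theta$, Green's formula gives $U'-n_mU=\int_0^1\eta\,\phi_mr\,dr$. The right side vanishes for mode $2$ of $Z_2$. For mode $0$ of $Z_2$, and for $Z_3$, it equals respectively

$$
-\frac b4\int_0^1\phi_0^2r\,dr=-\frac b8+\frac{n_0}{8\lambda},\qquad -\frac\nu4Z_1+\frac b2\int_0^1\phi_0\phi_1r^2dr=-\frac\nu4Z_1+\frac1{4\lambda}.
$$

The last integral uses $(r\phi_1)'=\lambda br\phi_0$. Substitute these relations, using (4.4), $\phi_1''=\lambda+1-n_1$ and $bn_1=b+1-2\nu$. The result is

$$
\begin{aligned}
N_0-n_0S_0&=(n_1-n_0)a_0+\frac{n_0}{8\lambda}+\frac\nu4+\frac{n_0-n_1-1}4S_1,\\
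N_2-n_2S_2&=(n_1-n_2)a+\frac{1-by}{16}+\frac\nu4+\frac{n_2-n_1-1}4S_1,\\
N_3-n_1S_3&=F\Big(\nu(n_1+1)-\frac12\Big)-\frac{\bar N}2+\frac{bG-k}8-\frac{3\nu}{16}\\
&\quad+\frac{u\bar S}2+S_1\Big(F(2\lambda\nu-n_1)-a-\frac\nu4+\frac3{16}\Big).
\end{aligned}\tag{5.3}
$$

With $S_i=-\tau N_i$, equations (5.1) and (5.3) give linear systems for $(a_0,N_0)$ and $(a,N_2)$. Up to sign, their determinants are $(1+\tau n_m)\Lambda_m(0)$ for $m=0,2$, which are nonzero. So (4.4) and (5.1)–(5.3) determine $d$ as a continuous function of $(\lambda,\tau)\in(0,\infty)\times[0,\infty)$.

## 6. Proof of Theorem A(3)

The radius $R_s$ of the stationary ball satisfies $3+u_{3/2}(R_s^2)+R_s/\beta=3/\tilde\sigma$. With $P_l=u_{l+1/2}(R_s^2)/R_s^2$, its instability threshold is [13, 3]

$$
\mu_2=\frac{12\gamma}{\tilde\sigma R_s^4}\cdot\frac{\beta+2/R_s+R_sP_2}{(2+\beta R_s)P_1-(1+\beta R_s)P_2},\tag{6.1}
$$

understood as a limit when $\beta=\infty$.

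### Case (a): the bounds on $d$

Here $\tau=0$, $S_i=0$, $N_1=-\nu$ and $g_c=G$. Put
$$E=\nu n_1-\tfrac14,\qquad K=\tfrac5{24}+bG-k,\qquad \nu'=n_1''(\lambda)<0.$$
Differentiating the Riccati equation in (2.2) gives $E-G=-\lambda\nu'$, so $E>G$. Equations (5.1)–(5.3) reduce to

$$
a_0=\frac{\nu'}{8\nu},\qquad a=\frac{\frac34G+\frac1{48}-\frac1{16}by}{6G-\delta},\qquad d=a_0E+a\Big(\frac E2+2G\Big)-\frac{11}{16}G+\frac K8 .\tag{6.2}
$$

We need four estimates.

**(i) $-\frac1{56}<a_0<0$.** The series in (2.2) gives $|\nu'|\le2\nu/j_{1,1}^2<\nu/7$.

**(ii) $0<K\le G$.** Write $j_i=j_{1,i}$ and $\xi_i=j_i^2/(\lambda+j_i^2)$. Since $b=k+2/\lambda$,
$$K=kG+\Big(\frac14-k\Big)-2\Big(\frac1{48}-\frac G\lambda\Big).$$
By (2.2),
$$\frac14-k=\sum_i\frac{2(1-\xi_i)}{j_i^2},\qquad \frac1{48}-\frac G\lambda=\sum_i\frac{2(1-\xi_i)(2+\xi_i)}{j_i^4}.$$
The second sum lies between $0$ and $\frac3{14}$ times the first. Hence $0<K\le kG+\frac14-k$. Finally,
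$$\frac14-k=\frac G{1+2w}\le\frac G{1+2k}\le(1-k)G.$$

**(iii) $\frac7{24}\le a\le\frac{7+18w}{24Q}$.** We have $by=k\big(y+\frac2{1+w}\big)$ and $1-2w=k(y+2\delta_2)$. Therefore
$$\tfrac13-by=-\tfrac23ky(1+k\chi),\qquad \chi=\frac{1+2\delta_2/y}{1+w}\in(0,2).$$
With (2.6) this gives
$$a=\frac{7+18w-2k\chi}{24Q},$$
which proves the upper bound. The lower bound is equivalent to $(z-1)(32+14y)\ge24+2\chi$. By (2.7), the left side is at least $32$.

**(iv) $a(\frac E2+2G)\le\frac{17}{16}G$.** From $\nu=k(2-\delta)/2$ we get $E=\frac14ky\,[3+2w-2\delta(1+w)]$. Since $2\delta=3-2w-Q$,
$$\frac EG=w+\frac{Q(1+w)}{1+2w}.$$
By (iii) and $7+18w\le8(1+2w)$,
$$\frac{48a}G\Big(\frac E2+2G\Big)\le\frac{(7+18w)(4+w)}Q+8(1+w).$$
The right side is at most $51$. Indeed, by (2.7) and $k<\frac14$,
$$
\begin{aligned}
Q(43-8w)-(7+18w)(4+w)&\ge15-173k+682k^2-272k^3-1056k^4\\
&\ge15-173k+548k^2,
\end{aligned}
$$
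and this quadratic has negative discriminant.

Insert (i)–(iv) in (6.2) and use $E>G$:

$$
\frac G{48}<\Big(\frac7{48}-\frac1{56}+\frac7{12}-\frac{11}{16}\Big)G<d<\Big(\frac{17}{16}-\frac{11}{16}+\frac18\Big)G=\frac G2 .
$$

### Case (a): the inequality $\mu_c>\mu_2$

Let $u_*=u_{3/2}(R_s^2)$, $\delta_*=\delta_{3/2}(R_s^2)$ and $B=5+u_*-\delta_*=R_s^2/u_*$. Since $2+u=2/\tilde\sigma$, we have $u_*=\frac32u$.

We first show that $\delta_*>\delta$, viewing both as functions of $u$. Near $u=0$ we have $\delta_*\sim3u/7$ and $\delta\sim u/3$. At a point of equality, (2.4) gives
$$(2-\delta)\,u\,\frac{d(\delta_*-\delta)}{du}=u-\delta_*(1+u).$$
This is positive because $\delta_*\le u/(u+\frac43)$ by Lemma 1. So there is no first point of equality.

By (2.5) and Lemma 1, $\delta_*B\ge(u_*-\delta_*)(2-\delta_*)$. This rearranges to $\delta_*B\ge\frac32(u+\delta_*)$. Formula (6.1) reads $\mu_2=12\gamma/(\tilde\sigma R_s^3\delta_*)$. The function $\delta\mapsto(4+u-\delta)(u+\delta)^2$ increases on $[0,1]$, so (2.6) gives

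$$
\Big(\frac{\mu_c}{\mu_2}\Big)^2=\frac38\cdot\frac{B^3\delta_*^2}{(4+u-\delta)(u+\delta)^2}\ge\frac{27}{32}\cdot\frac{5+\frac32u-\delta_*}{4+u-\delta_*}\ge\frac{135}{128}>1 .
$$

### Case (b)

All the quantities involved are continuous in $1/\beta$ at $0$, so this case follows from (a).

### Case (c)

Fix $\beta$ and let $\tilde\sigma\to0$. Then $R\to\infty$, and
$$n_m=R-\tfrac12+O(R^{-1}),\qquad \nu=\tfrac1{2R}+O(R^{-2}),\qquad by=1+O(R^{-1}),\qquad g_c\to\tfrac14.$$
Put $M=1+|a_0|+|a|$. Each equation in (4.4) and (5.3) for $N_i$ has left side $(1+\tau n_m)N_i$. Solving them in order gives $N_i=O(M/R)$ and $S_i=O(M/R^2)$.

Then (5.1) shows that $M$ is bounded, $a_0\to0$ and $a\to\frac7{24}$. By (5.2), $d\to\frac7{192}$, which lies in $(0,\frac18)$.

Finally, $R_s/R\to\frac32$, $\mu_c\sim4\gamma/(\tilde\sigma R^3)$, and $\mu_2\sim12\gamma/(\tilde\sigma R_s^3)$ by (6.1). Hence $\mu_c/\mu_2\to\frac98$. ∎

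## 7. Stability: proof of Theorem A(2)

Let $\Gamma=\partial\Omega_\varepsilon$ and $P=q-S$, so that $\partial_nP=0$ on $\Gamma$. The linearization at $\Gamma$ is

$$
L_\varepsilon\psi=\partial_n(\dot S-\dot q)-P_{nn}\psi+\nabla_\Gamma P\cdot\nabla_\Gamma\psi .
$$

Here $\Delta\dot S=\lambda\dot S$ and $\Delta\dot q=0$ in $\Omega_\varepsilon$, and on $\Gamma$

$$
\begin{aligned}
\dot S+\tau\partial_n\dot S&=-(S_n+\tau S_{nn})\psi+\tau\nabla_\Gamma S\cdot\nabla_\Gamma\psi,\\
\dot q-\dot S&=-g(\varepsilon)\big(\Delta_\Gamma+|\mathrm{II}|^2\big)\psi ,
\end{aligned}
$$

where $\mathrm{II}$ is the second fundamental form.

Pull these equations back to the unit cylinder with period $2\pi/\varepsilon$ in $s$, using a diffeomorphism of the cross-section. The coefficients do not depend on $s$, and $\partial_s$ occurs only as $\partial_s^2$. So on functions $\psi(\theta)e^{ij\varepsilon s}$, $j\in\mathbb Z$, the operator $L_\varepsilon$ acts as $L(\varepsilon,\varepsilon^2j^2)$, where
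$$L(\varepsilon,x):H^{7/2}(\mathbb S^1)\to H^{1/2}(\mathbb S^1)$$
is obtained by replacing $\partial_s^2$ with $-x$.

This operator is real and preserves parity in $\theta$. It is analytic in $x$, with derivatives continuous in $(\varepsilon,x)$. Also $L(0,x)$ is the Fourier multiplier $\Lambda_{|m|}(x)$ with $g=g_c$.

**Step 1: the two critical eigenvalue curves.** By Proposition 2, $L(0,0)$ has kernel $\operatorname{span}\{\cos\theta,\sin\theta\}$, and its other eigenvalues are at most $-2\eta$ for some $\eta>0$. Its resolvent is uniformly bounded from $H^{1/2}$ to $H^{7/2}$ on $\{\operatorname{Re}\zeta\ge-\eta,\ |\zeta|\ge\eta\}$.

By perturbation theory there is $x_0>0$ with the following property. For $0\le x\le x_0$ and small $\varepsilon$, the spectrum of $L(\varepsilon,x)$ in $\operatorname{Re}\zeta\ge-\eta$ consists of one algebraically simple eigenvalue in each parity class. Call them $\Lambda^{\rm e}(\varepsilon,x)$ and $\Lambda^{\rm o}(\varepsilon,x)$.

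They are real, have the same regularity as $L$, and equal $\Lambda_1(x)$ at $\varepsilon=0$. By Proposition 2, after decreasing $x_0$,

$$
\partial_x^2\Lambda^{\rm e},\ \partial_x^2\Lambda^{\rm o}\le-\tfrac12g_c\qquad\text{for }0\le x\le x_0\text{ and small }\varepsilon .\tag{7.1}
$$

We now fix $x_0$.

**Step 2: the modes with $\varepsilon^2j^2>x_0$.** On the periodic unit cylinder, the boundary value problems for $\dot S$ and $\dot q$ satisfy $H^2$ estimates that are uniform in periods at least $1$. This follows from coercivity on the cross-section and local elliptic estimates.

The pulled-back coefficients, and the finitely many derivatives of them that we need, differ from those of the cylinder by $O(\varepsilon)$. Let $L^0$ be the linearization at the cylinder with $g=g_c$. On $\mathbb S^1\times(\mathbb R/\frac{2\pi}\varepsilon\mathbb Z)$ we therefore have
$$\|L_\varepsilon-L^0\|_{H^{7/2}\to H^{1/2}}\le C\varepsilon,$$
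with $C$ independent of $\varepsilon$.

By (2.3), $n_m(x)\ge\max(m,n_0(x))$. Together with (3.1) and Proposition 2, this gives $c_0>0$ such that
$$|\zeta-\Lambda_m(x)|\ge c_0(1+m^2+x)^{3/2}\qquad\text{for }x\ge x_0,\ \operatorname{Re}\zeta\ge0 .$$
By a Neumann series, for small $\varepsilon$ the operator $L_\varepsilon$ has no spectrum in $\operatorname{Re}\zeta\ge0$ on these modes.

**Step 3: the modes $j=0,\pm1$.** Infinitesimal rigid motions lie in the kernel of $L_\varepsilon$:

- translation along the axis gives $n_Y$, which is odd and has $j=0$;
- the other translations give $n_Xe^{\pm i\varepsilon s}$, which are even;
- tilting the axis gives $\big((\varepsilon^{-1}+X)n_Y-Yn_X\big)e^{\pm i\varepsilon s}$, which are odd.

Hence

$$
\Lambda^{\rm o}(\varepsilon,0)=\Lambda^{\rm o}(\varepsilon,\varepsilon^2)=\Lambda^{\rm e}(\varepsilon,\varepsilon^2)=0 .\tag{7.2}
$$

To find $\Lambda^{\rm e}(\varepsilon,0)$, freeze $g=g(\varepsilon)$ and differentiate the family (4.3) with respect to $\rho$ at the stationary ring. The normal displacement is $\psi=n_X-\varepsilon^2(n\cdot e_r)\,\partial_\varepsilon\bar f$. By (4.6),
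$$L(\varepsilon,0)\psi=-\varepsilon^2\,\partial_\varepsilon\bar v\;n_X=\big(-2d\varepsilon^4+O(\varepsilon^6)\big)n_X .$$
Apply the rank-one spectral projection belonging to $\Lambda^{\rm e}$. The projections of $\psi$ and of $n_X$ both tend to $\cos\theta$. Therefore

$$
\Lambda^{\rm e}(\varepsilon,0)=-(2d+o(1))\,\varepsilon^4<0 .\tag{7.3}
$$

**Step 4: the modes with $|j|\ge2$ and $x=\varepsilon^2j^2\le x_0$.** Let $\Lambda$ be either critical eigenvalue. Interpolate it linearly at the nodes $0$ and $\varepsilon^2$. By (7.2), for some $\xi\in(0,x)$,

$$
\Lambda(\varepsilon,x)=\Big(1-\frac x{\varepsilon^2}\Big)\Lambda(\varepsilon,0)+\tfrac12x(x-\varepsilon^2)\,\partial_x^2\Lambda(\varepsilon,\xi).
$$

By (7.1) and (7.2), $\Lambda^{\rm o}(\varepsilon,x)<0$. By (7.1) and (7.3),

$$
\Lambda^{\rm e}(\varepsilon,\varepsilon^2j^2)\le\varepsilon^4(j^2-1)\Big(2d+o(1)-\tfrac14g_cj^2\Big),
$$

where the $o(1)$ does not depend on $j$. Since $j^2\ge4$ and $2d<g_c$, this is negative for small $\varepsilon$.

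**Step 5: nonlinear stability.** Fix a small $\varepsilon$. On $\mathfrak h^{1+\alpha}(\Gamma)$ the operator $L_\varepsilon$ is sectorial and has compact resolvent. Its generalized eigenfunctions lie in $H^{7/2}$, so Steps 1–4 apply to them.

Thus $0$ is a semisimple eigenvalue of multiplicity five, and all other eigenvalues have negative real part. By sectoriality and discreteness, they are bounded away from the imaginary axis.

The images of $\Gamma$ under rigid motions form a five-dimensional manifold of equilibria whose tangent space is the kernel. By Lyapunov–Schmidt reduction, all nearby equilibria lie on a five-dimensional graph over the kernel. That graph contains the manifold, so the two coincide near $\Gamma$. Now (P2) gives asymptotic stability. ∎

## 8. Unbounded growth: proof of Theorem B

Fix $g\le g_c$ with $\mu\notin\mathcal M$, and assume $d>0$ if $g=g_c$. By (4.5) and (4.6), as $\varepsilon\downarrow0$,

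$$
\bar v\sim(g_c-g)\varepsilon\quad\text{if }g<g_c,\qquad \bar v\sim d\varepsilon^3\quad\text{if }g=g_c .\tag{8.1}
$$

Put $h=f-\bar f(\varepsilon)$ and write $\|h\|=\|h\|_{4+\alpha}$. System (4.2) becomes
$$\varepsilon_t=-\varepsilon^2v,\qquad h_t=\Psi(\varepsilon,\bar f+h)+\varepsilon^2v\,\partial_\varepsilon\bar f .$$
Since $\Psi(\varepsilon,\bar f)=0$ and $D_fv$ vanishes at the origin,

$$
|v-\bar v|\le C(\varepsilon+\|h\|)\|h\|,\qquad \|h_t-Ah\|_{1+\alpha}\le C(\varepsilon+\|h\|)\|h\|+C\varepsilon^3 .\tag{8.2}
$$

### Statements 2 and 3

Here the spectrum of $A$ lies in $\operatorname{Re}\zeta<-\omega$ for some $\omega>0$. A small shift of the center of the initial cross-section makes $[f(0)]=0$.

Fix a small $\eta>0$ and consider the solution as long as $\varepsilon+\|h\|\le\eta$. Then $e^{\omega t}\varepsilon^3$ is nondecreasing, because $|\varepsilon_t/\varepsilon|=\varepsilon|v|$ is small. Apply (P1) and absorb the term $C\eta\|h\|$ from (8.2):
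$$\|h(t)\|\le C\big(e^{-\omega t}\|h(0)\|+\varepsilon(t)^3\big).$$
Consequently

$$
\rho_t=\bar v+O(\varepsilon^4)+O\big(e^{-\omega t}\|h(0)\|\big)\ge\tfrac12\bar v-Ce^{-\omega t}\|h(0)\| .\tag{8.3}
$$

In particular $\rho(t)\ge\rho(0)-C\|h(0)\|$. If $\varepsilon(0)$ and $\|h(0)\|$ are small enough, these bounds keep $\varepsilon+\|h\|$ below $\eta/2$. By (P1) the solution is global.

By (8.3), $\rho$ is increasing up to an integrable error in $\rho_t$, and it cannot have a finite limit. So $\rho\to\infty$ and $f\to0$. As $\rho_t$ is bounded, $\varepsilon\ge c_0/(1+t)$, and the exponential term in (8.3) is $o(\bar v)$. Thus $\rho_t\sim\bar v$, and (8.1) gives

$$
\rho^2\sim2(g_c-g)t\quad\text{if }g<g_c,\qquad \rho^4\sim4dt\quad\text{if }g=g_c .\tag{8.4}
$$

### Statement 1

Now $g<g_c$, and $A$ is invertible but may have finitely many positive eigenvalues. We change time so that $\varepsilon$ is prescribed. Let $\varepsilon(t')$ solve $d\varepsilon/dt'=-\varepsilon^2\bar v(\varepsilon)$, with $\varepsilon(0)=\varepsilon_0$ small. We seek $h$ with $\|h\|\le\varepsilon^2$ solving

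$$
\frac{dh}{dt'}=\frac{\bar v}{v}\,\Psi(\varepsilon,\bar f+h)+\varepsilon^2\bar v\,\partial_\varepsilon\bar f=:Ah+\mathcal R(\varepsilon,h).
$$

On the ball $\|h\|\le\varepsilon^2$ we have $D_fv=O(\varepsilon)$ and $\bar v\ge c_0\varepsilon$. So $\bar v/v=1+O(\varepsilon^2)$, and this quotient has bounded $h$-derivative. It follows that $\|\mathcal R\|_{1+\alpha}=O(\varepsilon^3)$ and $\|D_h\mathcal R\|=O(\varepsilon)$ there.

For a given forcing $\mathcal R$, solve the linear equation by starting the stable part at zero and integrating the finite-dimensional unstable part backward from infinity. The function $\varepsilon$ decreases, and $e^{\omega t'}\varepsilon^2$ increases. Hence (P1) gives
$$\sup_{t'}\varepsilon^{-2}\|h\|\le C\sup_{t'}\varepsilon^{-2}\|\mathcal R\|_{1+\alpha},$$
with $C$ independent of small $\varepsilon_0$. The contraction principle now gives a global solution with $\|h\|\le\varepsilon^2$.

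Define $t$ by $dt/dt'=\bar v/v$. This produces a global solution of (4.2) with $f\to0$ and $\rho_t\sim\bar v$, so (8.4) holds again.

In the original units, $|\Omega|\sim2\pi^2R^3\rho$, and the scaled time equals $\mu\tilde\sigma t/2$. Since $(g_c-g)\mu=g_c(\mu-\mu_c)$, (8.4) gives the stated growth laws. ∎

## References

1. V. N. Biktashev, A. V. Holden, H. Zhang, Tension of organizing filaments of scroll waves, *Phil. Trans. R. Soc. A* 347 (1994).
2. H. M. Byrne, M. A. J. Chaplain, Growth of nonnecrotic tumors in the presence and absence of inhibitors, *Math. Biosci.* 130 (1995).
3. J. Chen, R. Xing, Linear stability of the first bifurcation in a tumor growth free boundary problem via local bifurcation structure, arXiv:2601.15647.
4. S. Cui, J. Escher, Asymptotic behaviour of solutions of a multidimensional moving boundary problem modeling tumor growth, *Comm. Partial Differential Equations* 33 (2008).
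5. G. Da Prato, P. Grisvard, Équations d'évolution abstraites non linéaires de type parabolique, *Ann. Mat. Pura Appl.* 120 (1979).
6. J. Escher, G. Simonett, Classical solutions for Hele-Shaw models with surface tension, *Adv. Differential Equations* 2 (1997), 619–642.
7. M. A. Fontelos, A. Friedman, Symmetry-breaking bifurcations of free boundary problems in three dimensions, *Asymptot. Anal.* 35 (2003).
8. A. Friedman, B. Hu, Bifurcation from stability to instability for a free boundary problem arising in a tumor model, *Arch. Ration. Mech. Anal.* 180 (2006).
9. A. Friedman, B. Hu, Stability and instability of Liapunov–Schmidt and Hopf bifurcation for a free boundary problem arising in a tumor model, *Trans. Amer. Math. Soc.* 360 (2008), 5291–5342.
10. A. Friedman, K.-Y. Lam, Analysis of a free-boundary tumor model with angiogenesis, *J. Differential Equations* 259 (2015).
11. A. Friedman, F. Reitich, Analysis of a mathematical model for the growth of tumors, *J. Math. Biol.* 38 (1999).
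12. W. Hao, J. D. Hauenstein, B. Hu, A. J. Sommese, A three-dimensional steady-state tumor system, *Appl. Math. Comput.* 218 (2011), 2661–2669.
13. Y. Huang, Z. Zhang, B. Hu, Bifurcation for a free-boundary tumor model with angiogenesis, *Nonlinear Anal. Real World Appl.* 35 (2017), 483–502.
14. J. Prüss, G. Simonett, R. Zacher, On normal stability for nonlinear parabolic equations, arXiv:0811.1784.
15. X. Ren, J. Wei, A toroidal tube solution to a problem involving mean curvature and Newtonian potential, *Interfaces Free Bound.* 13 (2011).
16. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
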